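\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\calclayout
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[Sharp order of the chemical distance exponent]
{The sharp order of the chemical distance exponent for the two-sided level-set of the 2D Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

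\begin{abstract}
Consider the vertices where the two-dimensional discrete Gaussian free field has absolute value at most $\lambda$. We show that, for large $\lambda$, the shortest crossing of a box of side $N$ in this set has length between $cN^{1+c\lambda^{-4}}$ and $CN^{1+C\lambda^{-4}}$ with high probability. The bounds are uniform in $\lambda$ and $N$. In particular, crossings of linear length appear exactly when $\lambda$ reaches the order $(\log N)^{1/4}$.
\end{abstract}

\maketitle

\section{Introduction}

Level-set percolation for the discrete Gaussian free field (DGFF) depends strongly on the dimension. For $d\ge3$ it has a non-trivial phase transition \cite{RS}. In the plane, the set above any fixed height contains macroscopic paths with non-vanishing probability, and they can be taken of almost linear length \cite{DL,DW}. Gao and Zhang \cite{GZ} found that bounding the field from both sides changes the geometry: the length of a macroscopic path then grows at least like a power, larger than $1$, of its diameter. In this paper we determine, up to constant factors, by how much this power exceeds $1$.

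Let $V_N=[-N/2,N/2]^2\cap\ZZ^2$. Let $\eta^{V_{2N}}$ be the DGFF on $V_{2N}$ with zero boundary values, whose covariance is the Green's function of simple random walk killed on $\partial V_{2N}$. A nearest-neighbor path $P$ is \emph{$\lambda$-open} if $|\eta^{V_{2N}}|\le\lambda$ at each of its vertices. We write $|P|$ for its number of vertices and $\|P\|$ for the Euclidean distance between its endpoints. Let $D_N(\lambda)$ be the least $|P|$ among the $\lambda$-open paths in $V_N$ joining its left and right sides, with $\min\emptyset=\infty$.

The theorem of \cite{GZ} states that, with probability tending to $1$, every $\lambda$-open path in $V_N$ with $\|P\|\ge\kappa N$ has $|P|>N^{1+\epsilon(\lambda)}$, where $\epsilon(\lambda)=e^{-a\lambda^2}$ for large $\lambda$. Our first result replaces $e^{-a\lambda^2}$ by $c\lambda^{-4}$. The second shows that this order is optimal.

\begin{thm}\label{thm:lower}
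There are absolute constants $c,C>0$ such that the following holds for all $\lambda\ge1$ and $N\ge1$. With probability at least $1-Ce^{-cN^{1/4}}$, every $\lambda$-open path $P$ in $V_N$ with $\|P\|\ge N^{3/4}$ satisfies
\[
|P|\ge\tfrac14\|P\|\,N^{c\lambda^{-4}}.
\]
\end{thm}

\begin{thm}\label{thm:upper}
There are absolute constants $c,C,\lambda_0>0$ such that for all $\lambda\ge\lambda_0$ and $N\ge1$,
\[
\PP\big(D_N(\lambda)\le CN^{1+C\lambda^{-4}}\big)\ge1-e^{-c\lambda^2}.
\]
\end{thm}

The preprint version of \cite{GZ} asks at which height $\lambda=\lambda_N$ the chemical distance becomes linear. Since our constants are absolute, the two theorems give the answer.

\begin{cor}
There is $A<\infty$ with $\PP(D_N(\lambda_N)\le AN)\to1$ if and only if $\liminf_N\lambda_N(\log N)^{-1/4}>0$. If $\lambda_N=o((\log N)^{1/4})$, then $D_N(\lambda_N)/N\to\infty$ in probability.
\end{cor}

\begin{rem}
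Fang and Xu \cite{FX} showed that the probability of having no open crossing at all lies between $ce^{-C\lambda^2}$ and $4e^{-c\lambda^2/\log(2+\lambda)}$. Hence the error term in Theorem~\ref{thm:upper} is optimal up to the value of $c$. The theorem also removes the logarithm from their upper bound.
\end{rem}

Our proofs leave the following open.

\begin{ques}
Given that a crossing exists, does $\log D_N(\lambda)/\log N$ converge to a constant $d(\lambda)$? If so, does $\lambda^4(d(\lambda)-1)$ converge as $\lambda\to\infty$?
\end{ques}

\subsection{Background}
For one-sided level-sets, Ding and Li \cite{DL} found crossings of length $N^{1+o(1)}$. Ding and Wirth \cite{DW} improved this to $O(N(\log N)^{1/4})$ by exploring the field on the metric graph. The two-sided lower bound of \cite{GZ} rests on the multi-scale analysis of paths in \cite{DZ}.

The existence of two-sided crossings was left open in \cite{GZ}. Gao, Nolin and Qian \cite{GNQ} proved it at height $C\sqrt{\log\log N}$, and Fang and Xu \cite{FX} at large constant height. Both works use loop soups, and neither proves a bound on the length. The proof of Theorem~\ref{thm:upper} does not use their results.

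The power $4$ comes from the same balance between length and randomness as the factor $(\log N)^{3/4}$ in the Leighton--Shor matching theorem \cite{LS,Tal}, and the exponent $4/3$ in the bound of Ding and Goswami \cite{DG} for Liouville first passage percolation. Our chaining over curves is modeled on Talagrand's proof of the former. Our use of thin random perturbations of a curve is inspired by \cite{LS,DG}.

\subsection{Notation conventions}
The constants $c,C>0$ may change from line to line, and are absolute unless we say otherwise. For $x\in\RR^2$, $|x|$ is the supremum norm and $\|x\|$ the Euclidean norm. Put $Q(x,r)=\{y:|y-x|\le r\}$; the same symbol denotes the part of the lattice in this square.

The \emph{scales} $r,R$ are always integer powers of $2$. For $r\ge1$, a \emph{site} is a pair $(x,r)$ with $x\in r\ZZ^2$. Its \emph{cell} is $x+[0,r)^2$, its \emph{domain} is $Q(x,8r)$, and $\bar f(x,r)$ is the average of $f$ over the vertices of its cell. A \emph{circuit} is a simple nearest-neighbor cycle. We write $\cE(f)=\frac14\sum_{\{x,y\}}(f(x)-f(y))^2$, the sum being over edges. Thus the DGFF $\eta^V$ on $V$ has density proportional to $e^{-\cE/2}$. We extend it by zero outside $V$.

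\subsection{Outline of the proof}
We start with a heuristic. As the scale decreases, the local average of the field around a point moves like a random walk. To keep it in $[-\lambda,\lambda]$, a path must give this walk a drift of order $1/\lambda$ per scale. Bending by an angle $\delta$ at each scale produces a drift $\sqrt\delta$ and multiplies the length by $1+\delta^2$. So $\delta\approx\lambda^{-2}$, and each scale costs a factor $1+\lambda^{-4}$.

Section~\ref{sec:pre} collects the tools. In Section~\ref{sec:lower} we show that no curve of bounded length confines the field for $C\lambda^4$ scales. Theorem~\ref{thm:lower} follows by counting boxes.

Section~\ref{sec:upper} proves Theorem~\ref{thm:upper} by induction on the scale. We steer a curve through $c\lambda^4$ scales, which succeeds outside a very small fraction of the curve. The main difficulty is to repair the remaining pieces without any increase of $\lambda$, since such losses would accumulate. An exploration of the metric graph does this at the cost of a factor $C\lambda^2$ in the length of those pieces.

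\section{Preliminaries}\label{sec:pre}

\subsection{Properties of the DGFF and of random walk}
We extend $\eta^V$ to the metric graph by adding independent Brownian bridges to its linear interpolation on the edges, as in \cite{Lupu}. The following facts are standard. For (F2), and for the Harnack and gradient estimates for discrete harmonic functions, see \cite{LL}.

\begin{enumerate}
\item[(F1)] If $q$ is a quadratic form in a standard Gaussian sequence $\xi$ and $0\le q\le A\|\xi\|^2$ identically, then $\EE e^{q/(4A)}\le e^{\EE q/(2A)}$.
\item[(F2)] Suppose a connected set of vertices crosses an annulus with radii $10\le\ell\le\ell'/2$. A simple random walk crosses the annulus without hitting this set with probability at most $\min\{1-c,C(\ell/\ell')^c\}$. For the walk killed on an infinite connected set at distance $d$ from $x$, one has $G(x,x)=\frac2\pi\log(1+d)+O(1)$.
\item[(F3)] At most $C^n$ connected sets of $n$ points of $r\ZZ^2$ contain a given point. Consequently, for each $\vartheta>0$ there is $\epsilon>0$ with the following property. Suppose any $k$ given points are all marked with probability at most $\epsilon^k$. Then, with probability at least $1-e^{-n}$, every connected set of at least $n$ points containing a given point has at most a fraction $\vartheta$ of marked points.
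\item[(F4)] If the interiors of two circuits intersect, their union contains a circuit surrounding both interiors. Hence, if the interiors of finitely many circuits cover a connected set, their union contains a circuit surrounding that set.
\end{enumerate}

\begin{lem}\label{lem:dec}
Let $(x_i,r_i)$, $i\le n$, be sites whose domains $B_i$ are disjoint and contained in $V$. Let $E_i$ be an event depending on the field in $Q(x_i,4r_i)$, and suppose that $\sup_a\PP(a+\eta^{B_i}\in E_i)\le q$ for all $i$. If $q$ is small enough, then
\[
\PP(a+\eta^V\in E_i\text{ for all }i)\le q^{cn}\qquad\text{for all }a\in\RR.
\]
For distinct sites of a single scale, the domains need not be disjoint.
\end{lem}

\begin{proof}
By the Markov property, $\eta^V=\eta^{B_i}+g_i$ on $B_i$, where $g_i$ is harmonic and the $\eta^{B_i}$ are independent of each other and of $(g_i)$. Let $Y_i$ be the energy of $g_i$ in $Q(x_i,6r_i)$. For every value of the field we have $\sum Y_i\le\cE(\eta^V)$. By the mean value inequality we also have $|\nabla g_i|^2\le Cr_i^{-2}\cE(\eta^V)$ on that square. The latter inequality says that each gradient has variance at most $Cr_i^{-2}$. So $\EE Y_i\le C$, and (F1) gives $\EE e^{\sum Y_i/4}\le C^n$.

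By a cutoff and the Poincar\'e inequality, $g_i=a_i+f_i$ on $Q(x_i,4r_i)$, where $a_i$ is constant, $f_i$ vanishes on $\partial B_i$, and $\cE(f_i)\le CY_i$. Given $(g_i)$, the Cameron--Martin formula and H\"older's inequality bound the probability of $E_i$ by
\[
q^{\vartheta}\exp\Big(\frac{\vartheta}{2(1-\vartheta)}\cE(f_i)\Big)\le q^\vartheta e^{Y_i/4},
\]
for a small absolute $\vartheta>0$. Multiply these bounds and take expectations. Finally, among $n$ sites of one scale there are $cn$ with disjoint domains.
\end{proof}

The next lemma is a variant of a known circuit estimate; see \cite{DGS}.

\begin{lem}\label{lem:level}
Let $\varphi=a+\eta^{Q(x,8r)}$ and $\lambda,T>0$. The probability that $|\bar\varphi(x,r)|>\lambda+T$ and some path in $\{|\varphi|\le\lambda\}$ joins $Q(x,2r)$ to $\partial Q(x,4r)$ is at most $Ce^{-cT^2}$.
\end{lem}

\begin{proof}
Write $\eta=\varphi-a$. If $|a|\le\lambda+T/2$, use $\Var\bar\eta(x,r)\le C$. Otherwise we may assume $a>\lambda+T/2$, so that $\eta<-T/2$ on the path. By \cite[Theorem 3.1]{Zhai}, the set $\{\eta>-T/2\}$ stochastically dominates the trace of a Poisson process of random walk excursions from the boundary, with intensity $cT^2$ times the excursion measure. The excursions reaching $Q(x,2r)$ have mass equal to its capacity, which is at least $c$. Each of them goes on to make a circuit around $Q(x,2r)$ inside $Q(x,4r)$ with probability at least $c$. Such a circuit blocks the path.
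\end{proof}

The following is a deterministic, coarse-grained form of the quadratic variation bound of Ding and Wirth \cite{DW}.

\begin{lem}\label{lem:harm}
Let $v_1,\dots,v_n$ be distinct vertices, each after the first adjacent to an earlier one. Let $z$ be a vertex with $|v_1-z|\ge2R$ and $|v_i-z|>\rho/2$ for all $i$, where $\rho\le R$. Let $D\ge10r$ be an integer. For $x\in r\ZZ^2$, let $i(x)$ be the first index with $|v_i-x|\le D$. Let $\omega(x,r)$ be the probability that the walk from $z$ hits $Q(x,2r)$ before $\{v_1,\dots,v_{i(x)}\}\cup Q(z,R)^c$, and put $\omega(x,r)=0$ if there is no such index. Then $\sum_x\omega(x,r)^2\le C$, where $C$ depends only on $D/r$ and $R/\rho$.
\end{lem}

\begin{proof}
If $D\ge\rho/100$, boundedly many terms are non-zero, so assume $D<\rho/100$. Let $G_i$ and $G_i^x$ be the Green's functions of the walk killed on $\{v_1,\dots,v_{i-1}\}$ and on leaving $Q(z,R)$, respectively $Q(x,4D)$. For $v_i\in Q(z,R)$,
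\[
G_i(z,z)-G_{i+1}(z,z)=G_i(z,v_i)^2/G_i(v_i,v_i),
\]
and $1\le G_i(v_i,v_i)\le4$ because $v_i$ has an earlier neighbor. Telescoping gives $\sum_iG_i(z,v_i)^2\le C$.

Suppose $\omega(x,r)>0$. The set $\{v_1,\dots,v_{i(x)}\}$ is connected, leaves $Q(x,4D)$, and is at distance exactly $D$ from $x$. The same identity and (F2) give
\[
\sum_{i\le i(x)}G_i^x(x,v_i)^2\ge G_1^x(x,x)-G^x_{i(x)+1}(x,x)\ge c.
\]
For $i\le i(x)$, the strong Markov property and Harnack's inequality give $G_i(z,v_i)\ge c\,\omega(x,r)G_i^x(x,v_i)$, provided that $Q(x,4D)$ lies in the square used to define $G_i$. We ensure this by enlarging that square to $Q(z,3R/2)$, which does not affect the first paragraph. Hence
\[
\omega(x,r)^2\le C\sum_{i:\,v_i\in Q(x,4D)}G_i(z,v_i)^2.
\]
Summing over $x$ completes the proof.
\end{proof}

\subsection{Decomposition into scales}\label{subsec:scales}
Let $B=Q(0,8R)$. For $p\in\frac{\pi}{16R}\{1,2,\dots\}^2$ put
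\[
e_p(x)=(8R)^{-1}\sin(p_1(x_1+8R))\sin(p_2(x_2+8R)).
\]
Take independent standard Gaussians $\xi=(\xi_{p,r})$, where $r$ runs over all scales $r\le R$, including those below $1$. Let $\alpha_{p,R}^2=e^{-R^2\|p\|^2}$, and $\alpha_{p,r}^2=e^{-r^2\|p\|^2}-e^{-4r^2\|p\|^2}$ for $r<R$. Define smooth fields
\[
\Delta_r=\sum_p\frac{2\alpha_{p,r}}{\|p\|}\xi_{p,r}e_p,\qquad h_r=\sum_{r\le r'\le R}\Delta_{r'}.
\]
The $\Delta_r$ are independent. For $r<R$, the covariance of $\Delta_r$ is four times the integral over $[r^2,4r^2]$ of the Dirichlet heat kernel of the square. Hence, for $x,y\in Q(0,4R)$,
\begin{equation}\label{eq:cov}
\Var\Delta_r(x)\ge c,\qquad 0\le\Cov(\Delta_r(x),\Delta_r(y))\le Ce^{-c\|x-y\|^2/r^2}.
\end{equation}
Since $\sum_r\alpha_{p,r}^2=1$, we can and do realize the DGFF on the vertices of $B$ as
\[
\eta^B=\sum_{|p|<\pi}\varpi_p^{-1/2}\Big(\sum_r\alpha_{p,r}\xi_{p,r}\Big)e_p,\qquad \varpi_p=1-\tfrac12(\cos p_1+\cos p_2).
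\]
For $x\in r\ZZ^2\cap Q(0,4R)$ set
\[
\Theta_r(x)=\sup_{Q(x,r)}\Big(|\Delta_r|+r\|\nabla\Delta_r\|+r\|\nabla h_r\|+1_{r\ge1}\,|h_r-\bar\eta^B(x,r)|\Big).
\]

\begin{lem}\label{lem:theta}
For every deterministic square summable $\xi$ we have $\sum_x\Theta_r(x)^2\le C\|\xi\|^2$. For Gaussian $\xi$ and every set $S$ of such points $x$,
\[
\EE\exp\Big(c\sum_{x\in S}\Theta_r(x)^2\Big)\le C^{|S|}.
\]
\end{lem}

\begin{proof}
For $r\ge1$ write $\eta^B=\eta'+\eta''$, where $\eta'$ contains the frequencies $|p|\le1/r$. Since $\varpi_p\ge c\|p\|^2$, Parseval's identity gives $\sum_x\bar\eta''(x,r)^2\le C\|\xi\|^2$. In particular each $\bar\eta''(x,r)$ has bounded variance.

The rest of $\Theta_r(x)$ is controlled by the suprema on $Q(x,r)$ of $\Delta_r$, $r\nabla\Delta_r$, $r\nabla h_r$ and, when $r\ge1$, $\eta'-h_r$. Note that $\varpi_p^{-1/2}=2/\|p\|+O(\|p\|)$. So each of these fields is a trigonometric series with independent coefficients of variance at most $Cr^2e^{-r^2\|p\|^2/2}$, and so is $r^j$ times any of its derivatives of order $j\le2$. Such a series has bounded variance at each point, and its squared $L^2(B)$ norm is at most $Cr^2\|\xi\|^2$.

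The Sobolev inequality $\sup_{Q(x,r)}f^2\le C\sum_{j\le2}r^{2j-2}\int_{Q(x,r)}\|\nabla^jf\|^2$ now gives quadratic forms $q_x\ge\Theta_r(x)^2$ with $\EE q_x\le C$ and $\sum_xq_x\le C\|\xi\|^2$. Apply (F1).
\end{proof}

\section{Short paths are unlikely to be open}\label{sec:lower}

Given a power of two $K$ and a scale $R\ge K$, call the site $(x,R)$ \emph{fast} if some $\lambda$-open path in $Q(x,2R)$ joins $Q(x,R)$ to $\partial Q(x,2R)$ and meets at most $100K$ cells of scale $R/K$. Theorem~\ref{thm:lower} will follow from the next estimate.

\begin{thm}\label{thm:fast}
For each $q>0$ there is $C_q$ such that, for every $\lambda\ge1$, some $K\in[2,e^{C_q\lambda^4}]$ has the following property. For all $R\ge K$ and $a\in\RR$, the site $(0,R)$ is fast for the field $a+\eta^{Q(0,8R)}$ with probability at most $q$.
\end{thm}

\subsection{Curves of bounded length}
Let $\Gamma_M$ be the set of curves $\gamma:[0,1]\to Q(0,3R)$ such that
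\[
M^{-1}R|s-s'|\le\|\gamma(s)-\gamma(s')\|\le MR|s-s'|.
\]
Put $r_k=2^{-k}R$, and let $S_k(\gamma)$ be the set of points of $r_k\ZZ^2$ within distance $2r_k$ of $\gamma$. This set is connected and has between $c_M2^k$ and $C_M2^k$ elements. The curve spends time at most $C_M2^{-k}$ within distance $2r_k$ of each of them.

\begin{prop}\label{prop:curve}
There is an absolute $\epsilon_0\in(0,1)$ such that the following holds for all $M,\Lambda,n\ge1$ and $a\in\RR$. The probability that some $\gamma\in\Gamma_M$ satisfies
\begin{equation}\label{eq:confined}
\frac1n\sum_{k=n}^{2n-1}\mathrm{Leb}\{s:|a+h_{r_k}(\gamma(s))|>\Lambda\}\le\epsilon_0
\end{equation}
is at most $C_M\Lambda n^{-1/4}$.
\end{prop}

We need two classical results. The Maurey--Pisier inequality \cite{Pis} states that a smooth function $Z$ of a standard Gaussian sequence satisfies $\|Z-\EE Z\|_{L^p}\le C\sqrt p\,\big\|\|\nabla Z\|\big\|_{L^p}$ for $p\ge2$. The Birman--Solomyak theorem \cite{BS} states that for $\sigma>1/2$ and $\epsilon>0$, the set $\{\sum_{\nu\ge1}c_\nu\cos(\pi\nu s):\sum\nu^{2\sigma}c_\nu^2\le1\}$ is covered by $\exp(C_\sigma\epsilon^{-1/\sigma})$ balls of radius $\epsilon$ in the uniform norm.

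\begin{proof}[Proof of Proposition~\ref{prop:curve}]
By scaling we take $R=1$. We may assume that $n/\Lambda^4$ is large. Put
\begin{gather*}
g_k=\cos\frac{a+h_{r_k}}{\Lambda},\qquad \kappa_k=\exp\Big(-\frac{\Var\Delta_{r_k}}{2\Lambda^2}\Big),\\
Z_k(\gamma)=\int_0^1(g_k-\kappa_kg_{k-1})(\gamma(s))\,ds.
\end{gather*}
Then $Z_k(\gamma)$ has mean zero given $h_{r_{k-1}}$. By \eqref{eq:cov}, $c\Lambda^{-2}\le1-\kappa_k\le C\Lambda^{-2}$. Write $g_k-\kappa_kg_{k-1}=(g_k-g_{k-1})+(1-\kappa_k)g_{k-1}$ and recall that $\cos1>1/2$. For a small absolute $\epsilon_0$, \eqref{eq:confined} then implies $\sum_{k=n+1}^{2n}Z_k(\gamma)\ge cn\Lambda^{-2}-2$. By Markov's inequality it suffices to prove
\begin{equation}\label{eq:chain}
\EE\sup_{\gamma\in\Gamma_M}\sum_{k=n+1}^{2n}|Z_k(\gamma)|\le C\Lambda^{-1}n^{3/4}.
\end{equation}
In the rest of this proof, constants depend on $M$.

\textbf{Step 1: increments.}
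Let $\cN_k^2=2^{-k}\sup_\gamma\sum_{x\in S_k(\gamma)}\Theta_{r_k}(x)^2$. There are at most $e^{C2^k}$ possible sets $S_k(\gamma)$, so Lemma~\ref{lem:theta} gives
\[
\|\cN_k\|_{L^p}\le C(1+\sqrt{p2^{-k}}).
\]
Let $f$ be the value of $\Delta_{r_k}$ at a unit vector $\xi$. The derivative of $Z_k(\gamma)$ in this direction is
\[
-\Lambda^{-1}\int_0^1\Big(f\sin\frac{a+h_{r_k}}\Lambda\Big)(\gamma(s))\,ds.
\]
By Lemma~\ref{lem:theta}, $\int_0^1\sup_{Q(\gamma(s),r_k)}(f^2+r_k^2\|\nabla f\|^2)\,ds\le C2^{-k}$. So this derivative is at most $C\Lambda^{-1}2^{-k/2}$ in absolute value. If $\|\gamma-\tilde\gamma\|_\infty\le u2^{-k}$ with $u\le1$, the Cauchy--Schwarz inequality similarly bounds the derivative of $Z_k(\gamma)-Z_k(\tilde\gamma)$ by $C\Lambda^{-1}u2^{-k/2}(1+\cN_k)$. The Maurey--Pisier inequality, applied given $h_{r_{k-1}}$, yields
\begin{equation}\label{eq:incr}
\begin{gathered}
\|Z_k(\gamma)\|_{L^p}\le C\Lambda^{-1}\sqrt{p2^{-k}},\\
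\|Z_k(\gamma)-Z_k(\tilde\gamma)\|_{L^p}\le C\Lambda^{-1}u\big(\sqrt{p2^{-k}}+p2^{-k}\big).
\end{gathered}
\end{equation}
Since $\|\nabla\kappa_k\|\le C2^k\Lambda^{-2}$, we also have the pointwise bound
\begin{equation}\label{eq:det}
|Z_k(\gamma)-Z_k(\tilde\gamma)|\le C\Lambda^{-1}u(1+\cN_k).
\end{equation}

\textbf{Step 2: entropy.}
Let $\beta=n^{-1/2}$ and $\nu_k=\beta2^k$. Expand $\gamma(s)=\sum_{\nu\ge0}\gamma_\nu\cos(\pi\nu s)$, and define $t_k(\gamma)\ge1$ by
\[
t_k(\gamma)^2=1+\beta^{-2}\sum_{\nu\ge1}\nu^2\|\gamma_\nu\|^2\min\big\{(\nu/\nu_k)^2,(\nu/\nu_k)^{-1/2}\big\}.
\]
Because $\gamma$ is Lipschitz, $\sum\nu^2\|\gamma_\nu\|^2\le C$. Therefore
\begin{equation}\label{eq:budget}
\sum_{k=n+1}^{2n}t_k(\gamma)^2\le Cn.
\end{equation}
On the class $\Gamma_{k,t}=\{\gamma\in\Gamma_M:t_k(\gamma)\le t\}$ we have
\[
\sum_{\nu\le\nu_k}\nu^4\|\gamma_\nu\|^2\le\beta^2t^2\nu_k^2,\qquad
\sum_{\nu>\nu_k}\nu^{3/2}\|\gamma_\nu\|^2\le\beta^2t^2\nu_k^{-1/2}.
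\]
Apply the Birman--Solomyak theorem to these two parts, with $\sigma=2$ and $\sigma=3/4$. The constant term $\gamma_0$ has entropy at most $C(k+\log(1/u))$ at precision $u2^{-k}$, and $k\le C\nu_k$. It follows that for $u\le1$ the class $\Gamma_{k,t}$ contains a $u2^{-k}$-net with at most $e^{p_u}$ elements, where
\[
p_u=C\beta2^k(t/u)^{4/3}\ge4.
\]

\textbf{Step 3: chaining.}
Use these nets for dyadic $u$ from $1/4$ down to about $\sqrt\beta$, and finish with \eqref{eq:det}. The maximum of $e^p$ variables has $L^p$ norm at most $e$ times their largest $L^p$ norm. So \eqref{eq:incr} with $p=p_u$ gives
\[
\Big\|\sup_{\Gamma_{k,t}}|Z_k|\Big\|_{L^4}
\le\frac{Ct^{4/3}}\Lambda\Big(\sqrt\beta+\sum_u\big(\sqrt\beta\,u^{1/3}+\beta u^{-1/3}\big)\Big)
\le\frac{Ct^{4/3}\sqrt\beta}{\Lambda}.
\]
Summing over dyadic $t$, we see that $Y_k=\sup_\gamma|Z_k(\gamma)|\,t_k(\gamma)^{-3/2}$ has $L^4$ norm at most $C\sqrt\beta/\Lambda$. By H\"older's inequality and \eqref{eq:budget},
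\[
\sum_k|Z_k(\gamma)|\le\Big(\sum_kY_k^4\Big)^{1/4}(Cn)^{3/4}.
\]
Taking expectations proves \eqref{eq:chain}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fast}}
Let $\varphi=a+\eta^B$, $M=400/\epsilon_0$ and $K=4^n$, with $n$ to be chosen. For $n\le k<2n$, mark a site $(x,r_k)$ in $Q(0,4R)$ if $\Theta_{r_k}(x)>T$ or if the event of Lemma~\ref{lem:level} occurs there for $\varphi$. By Lemmas~\ref{lem:dec}, \ref{lem:level} and \ref{lem:theta}, any $j$ sites of one scale are all marked with probability at most $e^{-cT^2j}$ when $T$ is large. By (F3), we can fix an absolute $T$ such that the following holds with probability at least $1-Ce^{-c2^n}$. For all these $k$ and all $\gamma\in\Gamma_M$, the time during which the site of scale $r_k$ nearest to $\gamma(s)$ is marked is at most $\epsilon_0/2$.

Suppose that this holds and that $(0,R)$ is fast, as witnessed by a path $P$. Let $G$ be the union of the closed cells of scale $R/K$ that $P$ meets. It contains a curve of length at most $200R$ joining the endpoints of $P$. Among the curves in $Q(0,3R)$ with these endpoints, let $\gamma$ minimize the length weighted by $1$ on $G$ and by $M$ off $G$. A minimizer exists because the weight is lower semicontinuous.

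The length of $\gamma$ lies in $[R,200R]$, and each of its arcs is at most $M$ times as long as the chord. Parametrized at constant speed, $\gamma$ therefore belongs to $\Gamma_M$. It spends time at most $200/M=\epsilon_0/2$ off $G$.

If $\gamma(s)\in G$ and $(x,r_k)$ is the nearest site, then $P$ joins $Q(x,2r_k)$ to $\partial Q(x,4r_k)$. If this site is unmarked, it follows that $|a+h_{r_k}(\gamma(s))|\le\lambda+2T$. Thus \eqref{eq:confined} holds with $\Lambda=\lambda+2T$. By Proposition~\ref{prop:curve}, the site $(0,R)$ is fast with probability at most $C\lambda n^{-1/4}+Ce^{-c2^n}$. Take $n$ to be a large multiple of $\lambda^4$, rounded up. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}
We may assume that $N$ is large. Fix $q$ so small that Lemma~\ref{lem:dec} allows (F3) to be applied with $\vartheta=1/2$, and take $K$ from Theorem~\ref{thm:fast}. Let $J$ be the largest integer with $K^J\le\sqrt N$. For a path $P$ in $V_N$ with $\|P\|\ge N^{3/4}$, let $n_j$ be the number of cells of scale $K^j$ that it meets. These cells form a connected set, and $n_j\ge\|P\|/(2K^j)\ge N^{1/4}/2$ for $j\le J$. With probability at least $1-Ce^{-cN^{1/4}}$, for every such $P$ and all $1\le j\le J$, at most half of the corresponding sites are fast.

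Now let $P$ be open. If one of these sites $(x,K^j)$ is not fast, then $P\cap Q(x,2K^j)$ meets more than $100K$ cells of scale $K^{j-1}$. Each small cell is counted for at most $25$ sites. Hence $n_{j-1}\ge2Kn_j$, and
\[
|P|\ge(2K)^Jn_J\ge2^{J-1}\|P\|\ge\tfrac14\|P\|N^{1/(2\log_2K)}.
\]
Since $\log K\le C\lambda^4$, the theorem follows. \qed

\section{Multi-scale analysis of open circuits}\label{sec:upper}

Throughout this section $\lambda$ is large, and $o(1)$ refers to $\lambda\to\infty$, uniformly in the scale. For a field $\varphi$ on the metric graph, an edge is \emph{open} if $|\varphi|<\lambda$ along all of it. Let $\cL(x,r)$ be the least length of a circuit of open edges in $Q(x,2r)\setminus Q(x,r)$ that surrounds $Q(x,r)$. Such circuits at neighboring sites of one scale always meet, since their interiors overlap and neither can enclose the other.

A small absolute constant $q_0$ will be fixed in Lemma~\ref{lem:boost}. Let $w(R)$ be the least $w\in[0,\infty]$ such that, for $\varphi=a+\eta^{Q(0,8r)}$,
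\[
\PP(\cL(0,r)>wr)\le q_0\qquad\text{for all }1\le r\le R\text{ and }|a|\le\lambda/4.
\]
Define $W(R)$ in the same way with $|a|\le3\lambda/4$. For $R<1$, both take their value at $1$. These functions are non-decreasing, and $8\le w\le W$. A union bound on the maximum of the field gives $W(R)\le16$ for $R\le\lambda$.

\begin{thm}\label{thm:w}
We have $w(R)\le CR^{C\lambda^{-4}}$ for all $R\ge1$.
\end{thm}

The theorem is a consequence of two inequalities.

\begin{prop}\label{prop:repair}
We have $W(R)\le C\lambda^2w(R)$ for all $R$.
\end{prop}

\begin{prop}\label{prop:steer}
There is a power of two $K\ge e^{c\lambda^4}$ such that for all $R$,
\[
w(R)\le Cw(R/K)+\tfrac14w(R/2)+\lambda^{-3}W(R/2).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:w}, assuming Propositions~\ref{prop:repair} and \ref{prop:steer}]
Together they give $w(R)\le Cw(R/K)+\frac12w(R/2)$. So $w$ is finite by induction, and $w(R)\le2Cw(R/K)$ by monotonicity. Iterating, we get $w(R)\le16(2C)^{1+\log R/\log K}$.
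\end{proof}

The right sides in both propositions are non-decreasing in $R$. So in each case it suffices to bound $\cL(0,R)$ at a single scale $R>\lambda$.

\subsection{Defective sites}
For a constant $C_0\ge2$, call $(x,r)$ \emph{defective} if one of the following holds:
\begin{itemize}
\item $|\bar\varphi(x,r)|\le\lambda/5$ and $\cL(x,r)>C_0w(r)r$;
\item $|\bar\varphi(x,r)|\le2\lambda/3$ and $\cL(x,r)>C_0W(r)r$.
\end{itemize}

\begin{lem}\label{lem:boost}
One can fix $q_0$ and $C_0$ so that, for every $a\in\RR$, the site $(x,r)$ is defective for $a+\eta^{Q(x,8r)}$ with probability at most $e^{-c\lambda}$.
\end{lem}

\begin{proof}
Take $x=0$. If $r\le\lambda$, then $|\varphi-a|\le\lambda/10$ everywhere with the required probability, and this suffices. Otherwise let $L\in(\lambda/2,\lambda]$ be a power of two and $r'=r/L$. Consider the sites $(x',r')$ with $1.25r\le|x'|\le1.75r$. Mark those with $|\bar\varphi(x',r')|\le0.22\lambda$ and $\cL(x',r')>w(r)r'$.

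For the field $a'+\eta^{Q(x',8r')}$, a mark has probability at most $q_0$. This holds by definition if $|a'|\le\lambda/4$, and by a Gaussian tail bound otherwise. Fix $q_0$ so small that Lemma~\ref{lem:dec} and (F3) apply with $\vartheta=1/2$. Then, with probability $1-e^{-c\lambda}$, every path of sites across the annulus contains at least $cL$ unmarked sites.

Give each site the least number of unmarked sites on a path from the inner boundary to it, endpoints included. For each $1\le j\le cL$, the unmarked sites with value $j$ separate the two boundaries. One of these disjoint sets has at most $CL$ elements. It contains a cycle around the annulus, in which diagonal steps are allowed.

The differences $\bar\varphi(x',r')-\bar\varphi(0,r)$ have variance at most $C\log L$. So with probability $1-e^{-c\lambda}$ they are all at most $0.02\lambda$ in absolute value. If also $|\bar\varphi(0,r)|\le\lambda/5$, every site of the cycle has $\cL(x',r')\le w(r)r'$. Then (F4) gives $\cL(0,r)\le C_0w(r)r$. For $W$, replace $0.22\lambda$ by $0.7\lambda$.
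\end{proof}

\subsection{Proof of Proposition~\ref{prop:repair}}
Fix $R>\lambda$ with $w=w(R)<\infty$, and let $B=Q(0,8R)$ and $\varphi=a+\eta^B$. By symmetry and the definition of $w$, we may assume $\lambda/4\le a\le3\lambda/4$. Let $\mathsf S=[-8R,3R]\times[1.1R,1.9R]$. We will show that, with probability at least $1-q_0/4$, a path of at most $C\lambda^2wR$ open edges in $\mathsf S$ joins its left side to $\{x_1\ge2R\}$. Four rotated copies of such a path contain the required circuit.

We use a two-sided version of the exploration in \cite{DW}. Let $u(v)$ be the distance from the left side of $\mathsf S$ to $v$ along open edges of $\mathsf S$. Let $A_0$ be the part of the metric graph of $\ZZ^2$ outside the interior of $B$; there $\varphi=a$. To pass from $A_t$ to $A_{t+1}$, start from each vertex with $u=t$ and follow each incident edge of $\mathsf S$, until its other end or until the first point where $|\varphi|=\lambda$. Add these segments to $A_t$.

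Let $\cF_t$ be the information revealed by time $t$, and $H_t=\EE[\varphi\mid\cF_t]$. By the strong Markov property \cite{Lupu}, $H_t$ is the harmonic extension of $\varphi|_{A_t}$ to the metric graph, and given $\cF_t$ the difference $\varphi-H_t$ is a free field vanishing on $A_t$. In particular $|H_t|\le\lambda$. The vertices of $A_t$ form an infinite connected set. We write $d_t(y)$ for the distance from $y$ to that set in the supremum norm.

Fix a large even integer $M\ge1000$. A site $(x,r)$ with $x\in B$ is a \emph{Whitney site} at time $t$ if $d_t(x)\le5Mr$ and, in case $r>1$, $d_t(x)\ge Mr$. To a point $y\notin A_t$ we assign a Whitney site as follows: $r$ is the least scale $r\ge1$ with $d_t(y)<4Mr$, and $x$ is a nearest point of $r\ZZ^2$. A \emph{zero} is a point outside $A_t$ on the boundary of $\{H_t>0\}$. The site assigned to a zero is a \emph{zero site}.

Two sites are \emph{adjacent} if $r'/r\in\{\frac12,1,2\}$ and $|x-x'|\le2\max(r,r')$. This graph has bounded degree. A \emph{chain} is a self-avoiding path in it.

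\begin{lem}\label{lem:zero}
Every zero site is joined to a site of scale $1$ by a chain of zero sites.
\end{lem}

\begin{proof}
A zero with $d_t>2$ lies on an edge with $H_t>0$ at one end and $H_t\le0$ at the other. Orient the duals of all such edges so that the positive end is on the left. In-degrees equal out-degrees, so our dual edge lies on a directed simple cycle. If this cycle stayed at distance more than $2$ from the vertices of $A_t$, then $H_t$ would be harmonic inside it, contradicting the maximum principle. Follow the cycle until it first comes that close. Consecutive edges crossed on the way carry zeros whose sites are equal or adjacent, and the last of these sites has scale $1$.
\end{proof}

A Whitney site $(x,r)$ is \emph{bad} at time $t$ if one of the following holds, where $x'$ ranges over $r\ZZ^2\cap Q(x,10Mr)$.
\begin{enumerate}
\item[(B1)] $|\bar\varphi(x',r)-\bar\varphi(x,r)|>\lambda/100$ for some $x'$.
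\item[(B2)] $|\bar\varphi(x',r)-\bar H_t(x',r)|>\lambda/100$ for some $x'$.
\item[(B3)] $Q(x,7Mr)$ contains two defective sites of scale $r$, at distance at least $100r$, whose domains lie in $B$.
\item[(B4)] $r=1$, and the bridge on some edge of $Q(x,10M)$ exceeds $\lambda/100$ in absolute value.
\end{enumerate}

\begin{lem}\label{lem:bad}
For every finite set $S$ of sites, of arbitrary scales, the probability that they are all bad at some common time is at most $e^{-c\lambda|S|}$.
\end{lem}

\begin{proof}
After passing to a subset of size at least $|S|/4$, we may assume that one condition is responsible for all the sites. For (B4), use the independence of the bridges.

Consider (B1) and (B2). We may assume that the sites can be Whitney sites simultaneously. Their cells then have bounded overlap. For a finitely supported $f$ on $\ZZ^2$, let $g(y)=\sum_{y'\sim y}|f(y)-f(y')|$, and let $\mathcal Mg$ be its Hardy--Littlewood maximal function. For every vertex $y$ in the cell of $(x,r)$,
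\[
|\bar f(x',r)-\bar f(x,r)|\le\frac Cr\sum_{Q(x,11Mr)}g\le Cr\,\mathcal Mg(y).
\]
If $f$ vanishes on an infinite connected set meeting $Q(x,5Mr)$, the same bound holds for $|\bar f(x',r)|$. Indeed, $f$ then vanishes somewhere in each of $r$ consecutive rows or columns of $Q(x,6Mr)$. By the maximal inequality, the squares of these quantities, summed over $S$ and $x'$, total at most $C\cE(f)$. Now (F1) bounds the probability of (B1) by $C^{|S|}e^{-c\lambda^2|S|}$.

For (B2), let $\sigma$ be the first time at which all sites of $S$ are Whitney sites. On $\{\sigma<\infty\}$, let $Y$ be the vector of all the differences $\bar\varphi(x',r)-\bar H_\sigma(x',r)$. Given $\cF_\sigma$, the field $\varphi-H_\sigma$ vanishes on the vertices of $A_\sigma$, and its energy form on the vertices dominates $\cE$. Hence $\EE[e^{c\|Y\|^2}\mid\cF_\sigma]\le C^{|S|}$. At a time $t\ge\sigma$, the vector of differences equals $Y-\EE[Y\mid\cF_t]$. Doob's inequality for the submartingale $\exp(c\|\EE[Y\mid\cF_t]\|^2)$ gives the same bound as for (B1).

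For (B3), fix the two defective sites for each element of $S$; there are at most $C^{|S|}$ choices. Go through them in increasing order of scale, and keep a site if its domain is disjoint from the domains already kept. Let $Z$ be the set of centers kept. By Lemmas~\ref{lem:dec} and \ref{lem:boost}, it suffices to show $|Z|\ge c|S|$.

Each of the fixed sites of scale $r$ is within $16r$ of $Z$. Enumerate $Z$ so that each $z_i$ is farthest from its predecessors, at distance $\ell_i$, with $\ell_1=\infty$. Every point of $Z$ is within $r$ of $\{z_i:\ell_i\ge r\}$. So for $(x,r)\in S$, two points of the latter set lie in $Q(x,8Mr)$. The later one satisfies $r\le\ell_i\le16Mr$, and we charge $(x,r)$ to it. Each point is charged at most $C$ times, which proves the claim.
\end{proof}

\begin{lem}\label{lem:progress}
Suppose $Q(x,9Mr)\cap B\subset\mathsf S$. There are at most $Cwr$ times at which $(x,r)$ is a zero site that is not bad.
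\end{lem}

\begin{proof}
Let $t$ be such a time, and first let $r>1$. Since $|H_t|\le\lambda$, the gradient estimate gives $|\bar H_t(x,r)|\le C\lambda/M\le\lambda/100$, for $M$ fixed large enough. Thus $|\bar\varphi(x',r)|\le3\lambda/100$ for all $x'$. As $\varphi=a\ge\lambda/4$ on $A_0$, the square $Q(x,9Mr)$ lies in the interior of $B$. Outside a set of diameter less than $100r$, all sites in $Q(x,7Mr)$ therefore satisfy $\cL(x',r)\le C_0wr$.

We can avoid that set with a square ring of sites around $x$, of radius $6Mr$ or $(6M+200)r$, together with a horizontal row from this ring to one of the points $x\pm(Mr/2,0)$. The circuits of these sites form a connected set of at most $Cwr$ open edges in $\mathsf S$. This set surrounds a vertex of $A_t$, so it contains a vertex with $u\le t$. After $Cwr$ further steps it is contained in the explored set. From then on the distance from $x$ to the explored set is less than $Mr$, so $(x,r)$ is not a Whitney site.

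Now let $r=1$. On $Q(x,10M)$, both $\varphi$ and $H_t$ are within $2\lambda/100$ of $\varphi(x)$; here we use that $H_t$ is linear on the unexplored parts of edges. Since $H_t$ has a zero there, all edges of this square are open. After $C$ steps $Q(x,2)$ is fully explored, and so contains no zero.
\end{proof}

Let $\rho$ be a scale such that $\rho/R\le1/100$ is a small absolute constant, chosen below. The \emph{targets} are the points $z_i=(-8R+i\rho/2,\,3R/2)$, $i\ge2$, with first coordinate at most $2R+\rho$. For a target $z$, let
\[
\mathcal T(z)=\{t:\rho/2<d_t(z)\le\rho\}.
\]
We have $d_0(z_2)=\rho$, and $d_t(z_i)\le\rho/2$ implies $d_t(z_{i+1})\le\rho$. So the exploration reaches $\{x_1\ge2R\}$ by time $\sum_z|\mathcal T(z)|$. The number of targets is bounded, so we fix one of them and bound $|\mathcal T(z)|$.

Call a site \emph{frozen} at time $t$ if a chain of sites, all bad at time $t$, joins it to scale $1$. Lemma~\ref{lem:progress} gives no control over frozen sites. We show that the walk is unlikely to find them, using a hierarchy of sparse sets in the style of G\'acs \cite{Gacs}.

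\begin{lem}\label{lem:frozen}
With probability $1-o(1)$, the following holds for all $t\in\mathcal T(z)$. The walk from $z$, killed at the vertices of $A_t$, hits $Q(x,2r)$ for some frozen $(x,r)$ with probability at most $1/20$.
\end{lem}

\begin{proof}
Let $L_0\ge5M$ be a large constant, $L_{k+1}=L_k^{3/2}$, and $n_k=\lceil\frac12\log_2L_k\rceil$. At a given time, let $\cD_0$ be the set of $x$ such that $(x,1)$ is bad. Let $\cD_{k+1}$ consist of those $x\in\cD_k$ for which either
\begin{itemize}
\item some $x'\in\cD_k$ satisfies $10L_k\le|x-x'|\le L_{k+1}$, or
\item a chain of $n_k$ bad sites starts at $(x,1)$.
\end{itemize}
Membership of $x$ in $\cD_k$ is certified by a set of bad sites centered in $Q(x,2L_k)$. For $k=0$ this is the site itself. In general it is a disjoint union of two certificates of the previous level, or a chain.

Let $p_k$ be the sum of the bounds in Lemma~\ref{lem:bad} over all possible certificates for a given $x$. For large $\lambda$ we have $p_0\le L_0^{-8}$ and
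\[
p_{k+1}\le9L_{k+1}^2p_k^2+(Ce^{-c\lambda})^{n_k}\le9L_k^3p_k^2+L_k^{-13}.
\]
By induction, $p_k\le L_k^{-8}$. Let $k_*$ be the largest index with $L_{k_*}\le\rho/4$. Outside an event of probability $CR^2\rho^{-16/3}=o(1)$, the set $\cD_{k_*}$ is empty at all times.

In that case a bad chain from a frozen site ends at some $x\in\cD_k\setminus\cD_{k+1}$ with $k<k_*$, and it has fewer than $n_k$ sites. So the square in the statement lies in $Q(x,L_k)$. Two points of $\cD_k\setminus\cD_{k+1}$ are at distance less than $10L_k$ or more than $L_{k+1}$. For fixed $k$, these squares are therefore covered by squares $Q(x_j,11L_k)$ with centers more than $L_{k+1}$ apart. Each of the latter contains a vertex of $A_t$, and $|z-x_j|\ge L_{k+1}$.

We apply (F2) each time the walk enters some $Q(x_j,L_{k+1}/4)$. Before it leaves $Q(x_j,L_{k+1}/2)$, it is killed with probability at least $c$, and it reaches $Q(x_j,11L_k)$ with probability at most $C(L_k/L_{k+1})^c$. So the total hitting probability is at most $C\sum_kL_k^{-c}$. This is at most $1/20$ if $L_0$ is large.
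\end{proof}

\begin{proof}[Completion of the proof of Proposition~\ref{prop:repair}]
Let $\ell(x,r)$ be the largest number of sites in a chain from $(x,r)$ that are all bad at a common time. By Lemma~\ref{lem:bad},
\begin{equation}\label{eq:ell}
\PP(\ell(x,r)\ge n)\le e^{-c\lambda n}.
\end{equation}
The martingale $H_t(z)$, stopped when $d_t(z)\le\rho/2$, starts at $a$. Its variance is the expected decrease of the Green's function at $z$, which is at most $C$. Hence, on an event $\Omega$ of probability $1-o(1)$, the conclusion of Lemma~\ref{lem:frozen} holds, and
\begin{gather*}
0<H_t(z)\le0.8\lambda\quad\text{for all }t\in\mathcal T(z),\\
\ell(x,r)<\tfrac1{10}\log_2(R/r)\quad\text{for all sites in $B$ with }r\le R/2.
\end{gather*}

\textbf{Step 1: a bound at each time.}
Work on $\Omega$ and let $t\in\mathcal T(z)$. Run Brownian motion on the metric graph from $z$ until it hits $A_t$, hits a zero, or leaves $Q(z,R/100)$. Its successive vertices form a simple random walk. It can first hit $A_t$ only at a vertex with $u=t$ or at a point where $|\varphi|=\lambda$. Along the motion $H_t$ is a non-negative martingale, so the second case has probability at most $0.8$. By (F2), we can fix $\rho/R$ so that leaving the square has probability at most $1/20$.

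Call $(x,r)$ \emph{active} at time $t$ if it is the site of a zero in $Q(z,R/100)$ and is not frozen, or if $r=1$ and $u(x)=t$. By Lemma~\ref{lem:frozen}, with probability at least $1/10$ the killed walk hits $Q(x,2r)$ for some active site.

List the vertices of $\partial B$ cyclically from the lower right corner. Then list, in increasing order of $u$, the other vertices that belong to $A_t$ for some $t\in\mathcal T(z)$. Let $\omega$ be as in Lemma~\ref{lem:harm} for this list, with $D=5Mr$. We obtain
\begin{equation}\label{eq:slice}
\frac1{10}\le\sum_{(x,r)\text{ active at time }t}\omega(x,r).
\end{equation}

\textbf{Step 2: summing over time.}
An active zero site $(x,r)$ has $r\le R/(100M)$. By Lemma~\ref{lem:zero}, it is within $\ell(x,r)$ steps of a zero site $(x',r')$ that is not bad. On $\Omega$ we have $|x'-x|\le4r(R/r)^{1/10}$, so $|x'-z|\le R/50$ and $Mr'\le R/40$. Thus Lemma~\ref{lem:progress} applies to $(x',r')$. There are at most $C^{\ell(x,r)+1}$ candidates for this site, and their scales are at most $2^{\ell(x,r)}r$. So the number of times in $\mathcal T(z)$ at which $(x,r)$ is active is at most
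\[
\tau(x,r)=C^{\ell(x,r)+1}\,wr\,1_{\{d_\infty(x)\le5Mr\}},
\]
where the index $\infty$ refers to the final explored set. Sum \eqref{eq:slice} over $t$, and use the Cauchy--Schwarz inequality and Lemma~\ref{lem:harm}. On $\Omega$ this gives
\begin{equation}\label{eq:time}
|\mathcal T(z)|\le C\sum_{1\le r\le R}\Big(\sum_{x\in r\ZZ^2\cap B}\tau(x,r)^2\Big)^{1/2}.
\end{equation}

\textbf{Step 3: the explored set is thin.}
We use the cosine of the field, as is done for two-valued sets in \cite{SSV}. Let $G_t=\Var(\varphi(x)\mid\cF_t)$. Computing $\EE\cos(\varphi(x)/\lambda)$ in two ways gives
\[
\EE\big[\cos(H_\infty(x)/\lambda)\,e^{-G_\infty/(2\lambda^2)}\big]=\cos(a/\lambda)\,e^{-G_0/(2\lambda^2)}.
\]
Since $|H_\infty|\le\lambda$, it follows that $\EE e^{(G_0-G_\infty)/(2\lambda^2)}\le2$. By (F2),
\[
\PP(d_\infty(x)\le5Mr)\le C(1+d_0(x)/r)^{-c/\lambda^2}.
\]
Together with \eqref{eq:ell} and the Cauchy--Schwarz inequality, this yields $\EE\sum_x\tau(x,r)^2\le Cw^2R^2(r/R)^{c/\lambda^2}$. The right side of \eqref{eq:time} thus has mean at most
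\[
CwR\sum_{j\ge0}2^{-cj/\lambda^2}\le C\lambda^2wR.
\]
Markov's inequality and a union bound over the targets finish the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:steer}}
Fix $R>\lambda$ and $|a|\le\lambda/4$. Let $\varphi=a+\eta^B$, coupled with the fields $h_r$ as in Section~\ref{subsec:scales}. The main step is to construct a curve along which these fields stay small.

\begin{lem}\label{lem:steer}
For each $\epsilon>0$ there is $c_\epsilon>0$ such that, for large $\lambda$, some power of two $K=K(\epsilon,\lambda)$ with $c_\epsilon\lambda^4\le\log_2K\le\lambda^4$ has the following property. Let $I_0\times\{y_0\}\subset Q(0,2R)$ be a segment of length $R$. There are
\begin{itemize}
\item a random $1$-Lipschitz function $y$ on $I_0$, equal to $y_0$ at both ends, with $|y-y_0|\le R/100$, and
\item a random partition of $I_0$ into dyadic subintervals, called leaves, with lengths in $[R/K,R/16]$,
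\end{itemize}
such that the following holds. Let $s$ be uniform in $I_0$ and independent of the field, let $X=(s,y(s))$, and let $r(s)$ be the length of the leaf containing $s$. Then $\PP(r(s)>R/K)\le\epsilon$, and with probability at least $1-e^{-\lambda^c}$,
\begin{equation}\label{eq:steered}
\max_{r(s)\le r\le R}|a+h_r(X)|\le\lambda/2,\qquad|a+h_{r(s)}(X)|\le\lambda/8.
\end{equation}
\end{lem}

We first measure the effect of a single bend. For an interval $I$, let $\psi_I$ be the symmetric tent function of height $1$ on $I$.

\begin{lem}\label{lem:bend}
There is an absolute power of two $b\ge2$ with the following property. Let $I$ have length $\ell\le R$, and let $\rho=\delta\ell$ be a scale, with $\delta\le1/(4b)$. Let $l$ be an affine function on $I$ with slope in $[-1,1]$ and graph in $Q(0,3R)$. Let $s$ be uniform in $I$, and let $v$ be a random variable with $|v|\le1$ and $\EE[v\mid s]=0$. Let $\mu^\pm$ be the law of $\big(s,\,l(s)+\rho(v\pm\psi_I(s))\big)$. Then $\Xi=\sum_{\rho/b\le r<b\rho}\Delta_r$ satisfies
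\[
\Var\int\Xi\,d(\mu^+-\mu^-)\ge c\delta.
\]
\end{lem}

\begin{proof}
Put $\nu=\mu^+-\mu^-$. Let $\chi$ be a Lipschitz function supported in $[-3,3]$ with $\chi(t)=t$ on $[-2,2]$, and let $f(x)=\psi_I(x_1)\chi((x_2-l(x_1))/\rho)$. Then $\int f\,d\nu=2/3$ and $\int\|\nabla f\|^2\le C/\delta$. Expanding $f$ in the $e_p$ and using the Cauchy--Schwarz inequality, we get
\[
\sum_r\Var\int\Delta_r\,d\nu=\sum_p\frac4{\|p\|^2}\Big(\int e_p\,d\nu\Big)^2\ge c\delta.
\]
On the other hand, the two points with laws $\mu^\pm$ are at distance at most $2\rho$. The segment between them meets a given square $Q(x,r)$ with probability at most $2r/\ell$. So the first part of Lemma~\ref{lem:theta} gives
\[
\Var\int\Delta_r\,d\nu\le C\,\frac r\ell\min\{1,\rho^2/r^2\}=C\delta\min\{r/\rho,\rho/r\}.
\]
The scales left out of $\Xi$ thus contribute at most $C\delta/b$. Take $b$ large.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:steer}]
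Define, for $x\in\RR$,
\[
\theta(x)=\frac4{\max\{\lambda/16-|x|,\ \lambda^{0.9}\}},\qquad F(x)=\cosh\int_0^x\theta.
\]
Direct computation gives $64/\lambda\le\theta\le4\lambda^{-0.9}$ and
\begin{equation}\label{eq:F}
\theta(F-1)\le|F'|\le\theta F,\qquad|F''|\le C\theta^2F\ \text{ a.e.},\qquad\theta^4\le C\lambda^{-4}F.
\end{equation}
Both $\theta$ and $F$ vary by bounded factors over distances at most $\lambda^{0.8}$. Put $m=\lceil\lambda^{1.5}\rceil$, $n=\lfloor c_1\lambda^4/m\rfloor$, $K=2^{nm}$ and $r_i=2^{-im}R$. The constant $c_1=c_1(\epsilon)\le1$ will be chosen at the end.

\textbf{Step 1: the construction.}
We start from $y\equiv y_0$ and perform rounds $i=0,\dots,n-1$. At the start of round $i$, consider each dyadic interval $I$ of length $r_i$ that is not contained in a leaf. The current function $y$ is affine on $I$. If its slope exceeds $1/2$ in absolute value, declare $I$ a leaf.

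Otherwise let $X_I$ be the point of the graph above the left end of $I$, and $a_I=a+h_{r_i}(X_I)$. Let $\delta$ be the power of two in $[A^2\theta(a_I)^2,2A^2\theta(a_I)^2)$, where $A$ is a large absolute constant. Set
\[
\ell_j=b^{-2j}r_i,\qquad\rho_j=\delta\ell_j,\qquad\Xi_j=\sum_{\rho_j/b\le r<b\rho_j}\Delta_r,
\]
for those $j\ge1$ with $\rho_j/b\ge r_{i+1}$. The number of such $j$ is between $cm$ and $m$. The fields $\Xi_j$ use disjoint sets of scales in $[r_{i+1},r_i)$.

At step $j$, add $\sigma_{I'}\rho_j\psi_{I'}$ to $y$ on each dyadic $I'\subset I$ of length $\ell_j$. To choose the sign $\sigma_{I'}$, let $\mu^\pm$ be the law that $(s,y(s))$ would have at the end of the round if $s$ were uniform in $I'$, this sign were $\pm$, and all later signs were independent and fair. Put $Z_{I'}=\int\Xi_j\,d(\mu^+-\mu^-)$ and
\[
\sigma_{I'}=-\operatorname{sgn}(a_I)\operatorname{sgn}(Z_{I'}).
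\]
After the last round, the remaining intervals of length $r_n=R/K$ become leaves.

A round changes slopes by at most $2\delta m=o(1)$. So $y$ is always $1$-Lipschitz, and Lemma~\ref{lem:bend} gives $\Var Z_{I'}\ge c\delta$, conditionally on the coarser fields. The total displacement is $o(R)$, and the points $X_I$ never move again.

Consider any scale $r'$. The steps with $\rho_j>br'$ depend only on fields of scale larger than $r'$, and all other steps move $X$ by at most $2br'$ in total. So $X$ is within $2br'$ of a point independent of $\Delta_{r'}$. By Lemma~\ref{lem:theta}, the supremum of $r'\|\nabla\Delta_{r'}\|$ on $Q(X,2r')\cap Q(0,4R)$ has bounded sub-Gaussian norm. Summing over $r'\ge r$ with weights $r/r'$, we find that for each $r$,
\begin{equation}\label{eq:osc}
\PP\big(\text{the oscillation of $h_r$ on }Q(X,2r)\cap Q(0,4R)\text{ exceeds }\lambda^{0.1}\big)\le e^{-\lambda^c}.
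\end{equation}

\textbf{Step 2: one round.}
Let $I_i$ be the dyadic interval of length $r_i$ containing $s$. When $r_i\ge r(s)$, define $X_i$ and $a_i$ as above with $I=I_i$, and let $O_i$ be the oscillation of $h_{r_i}$ on $Q(X_i,r_i)$. Let $\mathcal G_i$ be generated by $I_i$ and the $\Delta_r$ with $r\ge r_i$. Condition on $\mathcal G_i$, and suppose that round $i$ is performed on $I_i$. Let $\hat X$ be the point of the graph above $s$ at the end of the round, and $\zeta=(h_{r_{i+1}}-h_{r_i})(\hat X)$. Then
\[
|a_{i+1}-a_i-\zeta|\le O_i+O_{i+1}.
\]

Write $\sigma_j$ and $Z_j$ for the sign and the functional of the interval containing $s$ at step $j$. Given $s$, the signs $\sigma_j$ are independent and fair. Given $s$ and all these signs, $\hat X$ is determined, and the $\Xi_j$ are independent, each conditioned on the sign of the now fixed linear functional $Z_j$. So the $\Xi_j(\hat X)$ are independent, with bounded sub-Gaussian norms and with means
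\[
-\operatorname{sgn}(a_i)\,\sigma_j\sqrt{2/\pi}\;\frac{\Cov(\Xi_j(\hat X),Z_j)}{\sqrt{\Var Z_j}}.
\]
Here the variance and covariance are those of the unconditioned field.

By \eqref{eq:cov}, the covariance is at most $C\rho_j/\ell_j=C\delta$ in absolute value, so each mean is $O(\sqrt\delta)$. Averaging it over $\sigma_j$, the later signs, and the position of $s$ in its interval of step $j$ gives $-\operatorname{sgn}(a_i)\sqrt{\Var Z_j/(2\pi)}$. The scales that belong to no $\Xi_j$ contribute independent centered Gaussians. Since $\delta m\le1$, we conclude that, given $\mathcal G_i$, each $(h_r-h_{r_i})(\hat X)$ with $r_{i+1}\le r\le r_i$ has sub-Gaussian norm at most $C\sqrt m$. Moreover,
\begin{equation}\label{eq:drift}
\operatorname{sgn}(a_i)\,\EE[\zeta\mid\mathcal G_i]\le-c\sqrt\delta\,m,\qquad\EE[\zeta^2\mid\mathcal G_i]\le Cm.
\end{equation}
These constants do not depend on $A$.

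\textbf{Step 3: confinement.}
Let $\Omega_i\in\mathcal G_i$ be the event that $r_i\ge r(s)$, $|a_0|\le0.3\lambda$, $O_k\le\lambda^{0.1}$ for $k\le i$, and $|a_{k+1}-a_k|\le\lambda^{0.8}$ for $k<i$. By \eqref{eq:osc} and Step 2, the following holds with probability $1-e^{-\lambda^c}$. The event $\Omega_i$ occurs whenever $r_i\ge r(s)$, and $|a+h_r(X)-a_i|\le\lambda^{0.8}$ whenever $\max\{r(s),r_{i+1}\}\le r\le r_i$.

On $\Omega_{i+1}$, Taylor's formula gives
\[
F(a_{i+1})\le F+F'\zeta+2\lambda^{0.1}|F'|+C\theta^2F\,(\zeta^2+\lambda^{0.2}),
\]
where $F,F',\theta$ on the right are evaluated at $a_i$. The right side is always non-negative, since $|F'|\le\theta F$. Note also that $\sqrt\delta\,m\ge\lambda^{0.5}$. So for $A$ large enough, \eqref{eq:F} and \eqref{eq:drift} give, on $\Omega_i$,
\[
\EE[F(a_{i+1})1_{\Omega_{i+1}}\mid\mathcal G_i]\le F-m\theta^2(F-C)\le(1-cm\lambda^{-2})F+Cm\lambda^{-2}.
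\]
The last inequality uses that $\theta\le C/\lambda$ wherever $F$ is bounded. Therefore
\begin{equation}\label{eq:lyap}
\EE[F(a_i)1_{\Omega_i}]\le C+e^{-cim/\lambda^2}F(0.3\lambda).
\end{equation}
Since $F(0.3\lambda)\le e^{C\lambda^{0.1}}$, the right side is at most $C$ once $im\ge\lambda^{2.5}$. Both $F(0.4\lambda)/F(0.3\lambda)$ and $F(0.1\lambda)$ are at least $e^{c\lambda^{0.1}}$. By Markov's inequality, with probability $1-e^{-\lambda^c}$ we have $|a_i|\le0.4\lambda$ for all $i$ with $r_i\ge r(s)$, and $|a_i|\le0.1\lambda$ for those of them with $im\ge\lambda^{2.5}$.

\textbf{Step 4: slopes.}
The slope at $s$ is a martingale with steps $\pm2\delta$, and $\delta\le C\lambda^{-1.8}$. By Azuma's inequality, the leaf containing $s$ is declared in a round with $im<\lambda^{2.5}$ with probability at most $e^{-c\lambda}$. Together with Step 3, this proves \eqref{eq:steered}.

In later rounds, \eqref{eq:F} and \eqref{eq:lyap} give $\EE[\delta^21_{\Omega_i}]\le C\lambda^{-4}$. So the final slope has second moment at most
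\[
C\lambda^{2.5-3.6}+Cnm\lambda^{-4}+o(1)\le Cc_1+o(1).
\]
Since $r(s)>R/K$ requires a slope larger than $1/2$ in absolute value, a small $c_1$ gives $\PP(r(s)>R/K)\le\epsilon$.
\end{proof}

\begin{proof}[Completion of the proof of Proposition~\ref{prop:steer}]
Divide $\partial Q(0,3R/2)$ into twelve segments of length $R$. Apply Lemma~\ref{lem:steer} to each, exchanging the coordinates for the vertical ones. The twelve graphs form a closed curve, which we will cover by the interiors of open circuits. We describe the covering of one graph.

Consider the dyadic intervals $J\subset I_0$ that are unions of leaves and whose length $r$ lies in $[1,R/16]$. Call $J$ \emph{terminal} if it is a leaf or if $r=1$. Let $x_J\in r\ZZ^2$ lie above the left end of $J$, at the height nearest to the value of $y$ at the midpoint of $J$. The graph over $J$ lies in $Q(x_J,r)$. Call $J$ \emph{unsound} if $(x_J,r)$ is defective, or $\Theta_r(x_J)>\lambda/100$, or \eqref{eq:steered} fails for every $s\in J$.

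A sound interval has $|\bar\varphi(x_J,r)|\le2\lambda/3$, and hence $\cL(x_J,r)\le C_0W(r)r$. A sound leaf has $|\bar\varphi(x_J,r)|\le\lambda/5$, and hence $\cL(x_J,r)\le C_0w(r)r$.

We claim that, with probability $1-o(1)$, the union of the unsound intervals has measure at most $3\lambda^{-4}R$. The third condition contributes at most $\lambda^{-4}R$, by Markov's inequality. For the first two, fix $r$ and put $n'=R/r$ and $k=\lceil\lambda^{-8}n'\rceil$. Over all $1$-Lipschitz graphs starting at height $y_0$, the number of possible sets of $k$ sites $x_J$ is at most
\[
\binom{n'}k2^k\binom{n'+2k}k\le(C\lambda^{16})^k.
\]
By Lemmas~\ref{lem:dec}, \ref{lem:theta} and \ref{lem:boost}, all sites of a given set satisfy one of the first two conditions with probability at most $e^{-c\lambda k}$. So with probability $1-e^{-c\lambda}$, scale $r$ contributes at most $\lambda^{-8}R$. There are at most $\lambda^4$ scales, and the claim follows.

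In particular, the intervals of length $R/16$ are sound. Starting from them, keep bisecting, and stop at an interval when it is terminal or has an unsound half. This partitions $I_0$ into sound intervals. The non-terminal ones have total length at most $6\lambda^{-4}R$. With probability at least $1-q_0/24$, the leaves longer than $R/K$ have total length at most $24\epsilon R/q_0$. The circuits attached to the partition then have total length at most
\[
C_0R\Big(16+w(R/K)+\frac{24\epsilon}{q_0}w(R/2)+6\lambda^{-4}W(R/2)\Big),
\]
where the first term accounts for the intervals of length $1$.

With probability at least $1-q_0$, this holds for all twelve graphs. All the circuits lie in $Q(0,2R)\setminus Q(0,R)$. By (F4), their union contains a circuit surrounding $Q(0,R)$. Choosing $\epsilon$ to be a small absolute constant proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
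Write $\eta=\eta^{V_{2N}}$, and let $r$ be the largest scale not exceeding $\max\{1,N/\lambda\}$. The sites $(x,r)$ with $|x_1|\le0.6N$ and $|x_2|\le N/4$ form $n$ horizontal rows, where $cN/r\le n\le C\lambda$. Let
\[
\Phi(f)=\frac1n\sum_{\text{rows}}\ \max_{x\text{ in the row}}|\bar f(x,r)|.
\]
If $f$ vanishes on $\partial V_{2N}$, summing its increments along horizontal lines gives $\Phi(f)\le(nr)^{-1}\sum_e|\nabla f(e)|\le C\cE(f)^{1/2}$. Each $\bar\eta(x,r)$ has variance at most $C\log\lambda$, so $\EE\Phi(\eta)\le C\log\lambda$. By Gaussian concentration for the seminorm $\Phi$, we have $\Phi(\eta)\le\lambda/20$ with probability $1-e^{-c\lambda^2}$. In that case $|\bar\eta|\le\lambda/5$ along at least three quarters of the rows. If $r=1$, such a row is itself an open crossing, and we are done.

If $r>1$, then $n\ge c\lambda$. If half of the rows contain a defective site, then there are $k=\lceil c\lambda\rceil$ defective sites with disjoint domains. By Lemmas~\ref{lem:dec} and \ref{lem:boost}, this has probability at most $(C\lambda^2e^{-c\lambda})^k\le e^{-c\lambda^2}$.

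Outside these two exceptional events, some row has $\cL(x,r)\le C_0w(r)r$ at all its sites. The union of the corresponding circuits is connected and contains a left-right crossing of $V_N$. By Theorem~\ref{thm:w}, its length is at most $CNw(r)\le CN^{1+C\lambda^{-4}}$. \qed

\end{document}
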